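# Random words and GUE from the ordinary central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Its, Tracy and Widom proved that the length of the longest weakly increasing subsequence of an inhomogeneous random word fluctuates like the top eigenvalue of one block in a conditioned direct sum of GUE matrices. We give a short proof from the definition, with no tableaux, symmetric functions or Brownian motion. Column operations on one determinant show that the length is, after a shift, distributed exactly as the largest coordinate of a multinomial vector under a signed polynomial weight. The ordinary central limit theorem then gives the result. The method also gives the limit law of the whole RSK shape, and it gives the mean and variance up to exponentially small errors when the most probable letter is unique.

## 1. Introduction

### The theorem

Fix $k\ge2$ and positive numbers $p_1,\dots,p_k$ with sum $1$, in any order. For a word $w$ in the letters $1,\dots,k$, let $\ell(w)$ be the length of its longest weakly increasing subsequence. Let $\ell_N=\ell(w)$, where $w$ has $N$ independent letters with law $p$.

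Call a pair $i<j$ *tied* if $p_i=p_j$. Split the alphabet into classes $A_1,A_2,\dots$ of letters with equal probability, and let $k_\alpha=|A_\alpha|$. The class $A_1$ consists of the letters with the largest probability $p_*$. Put

$$
\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad V(x)=\prod_{i<j\text{ tied}}(x_j-x_i),\qquad H=\Big\{\xi\in\mathbb R^k:\sum_i\sqrt{p_i}\,\xi_i=0\Big\}.
$$

With $d\xi$ denoting Lebesgue measure on $H$, define

$$
\nu(d\xi)=\frac{V(\xi)^2\,e^{-|\xi|^2/2}\,d\xi}{(2\pi)^{(k-1)/2}\prod_\alpha 1!\,2!\cdots k_\alpha!}.
$$

This is the eigenvalue law of a direct sum of independent $k_\alpha\times k_\alpha$ GUE matrices, conditioned on $\xi\in H$. The eigenvalues within each block are unordered.

**Theorem 1** (Its–Tracy–Widom [ITW]). *For every real $s$,*

$$
\lim_{N\to\infty}\mathbb P\Big(\frac{\ell_N-Np_*}{\sqrt{Np_*}}\le s\Big)=\nu\Big(\max_{i\in A_1}\xi_i\le s\Big).
$$

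Ordering the coordinates within each class multiplies the density by $\prod_\alpha k_\alpha!$ and gives the formula as printed in [ITW].

### Previous proofs

For uniform $p$, the theorem is due to Tracy and Widom [TW], and its extension to the whole Robinson–Schensted–Knuth (RSK) shape to Johansson [J1]. Kuperberg [Ku] explained that case as a disguised local central limit theorem, and Feigin [Fe] gave a short Lie-theoretic derivation of the density. The case of distinct $p_i$ goes back to Alicki, Rudnicki and Sadowski [ARS]. For general $p$, the proofs I know follow two routes.

1. **Characters.** The proof in [ITW] uses RSK, Schensted's theorem, the product formula for the number of standard tableaux, and the bialternant formula for Schur functions in confluent form. It expands the law of the shape into $k!$ multinomial terms and discards some of them by large deviations. It then recombines the rest and finds the asymptotics of each factor. Postnova, Reshetikhin and Serganova [PRS] treat the analogous character measures for simple Lie algebras.

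2. **Brownian motion.** Houdré and Litherland [HL] use Donsker's theorem and a localization argument to obtain a Brownian last-passage functional. Identifying its law takes a further theorem, due to Baryshnikov [Ba] and Gravner, Tracy and Widom [GTW], and reproved by Warren [Wa]. See [HX, BH] for the whole shape and [HK] for Markov words. Méliot [Me] obtains the fluctuations of the shape through riffle shuffles and Brownian motion conditioned to stay in a Weyl chamber.

### What is new

The contribution is the proof, which rests on the following exact identity. Throughout, $X$ is a multinomial vector with parameters $(n,p)$, and

$$
n=N+\binom k2,\qquad W=\Delta(X)\,V(X).
$$

**Proposition 2.** *For every $N\ge0$ and every function $\varphi$ on the integers,*

$$
\mathbb E\,\varphi(\ell_N+k-1)\cdot\mathbb E\,W=\mathbb E\big[W\,\varphi(\max_iX_i)\big].
$$

The form of the limit is already visible here. An untied pair contributes to $W$ one factor $X_j-X_i$, which is asymptotically deterministic. A tied pair contributes $(X_j-X_i)^2$, which is the GUE repulsion.

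Proposition 2 is proved by induction on the length of the word, followed by one use of Leibniz's rule. The only probabilistic results needed to deduce Theorem 1 are the multivariate central limit theorem and Hoeffding's inequality.

Compared with the first route, this removes tableau theory, the confluent determinants and the term-by-term asymptotics. Compared with the second, it removes the invariance principle, the localization and the identification theorem. No local limit theorem is used either.

Section 2 is the complete proof of Theorem 1. Section 3 recovers the remaining asymptotic results of [ITW] and proves the extension of the mean formula that its authors expected. RSK appears only in §3.1, where the statement itself concerns RSK.

**Sources of the ideas.** The vector $(L_j)$ in Step 1 evolves as a pushing particle system, and the determinant used there is of the kind introduced by Schütz [Sc]; see also [BF, J2, Wa]. Up to normalization, its coefficients form an inverse intertwining kernel of Dieker and Warren [DW], who derive their intertwinings from RSK. Here the one relation we need is checked directly. Step 2 adapts the classical derivation of Weyl's dimension formula from his character formula. For uniform $p$, Proposition 2 is a form of Johansson's Charlier ensemble representation [J1].

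## 2. Proof of Theorem 1

For a word $w=w_1\cdots w_N$, write $x^w=x_{w_1}\cdots x_{w_N}$. For $h\in\mathbb Z_{\ge0}^k$, write $x^h=\prod x_i^{h_i}$, $h!=\prod h_i!$ and $|h|=\sum h_i$. We will use the expansion

$$
(z_1+\dots+z_k)^N\Delta(z)=N!\sum_{|h|=n}\Delta(h)\,\frac{z^h}{h!}.\tag{1}
$$

To prove it, write $\Delta(z)=\det[z_i^{j-1}]$. By the multinomial theorem, with $1/m!=0$ for $m<0$, the coefficient of $z^h$ on the left is

$$
N!\det\Big[\frac1{(h_i-j+1)!}\Big]=\frac{N!}{h!}\det\big[h_i(h_i-1)\cdots(h_i-j+2)\big]=\frac{N!}{h!}\,\Delta(h).
$$

The last equality holds because the $(i,j)$ entry is a monic polynomial of degree $j-1$ in $h_i$.

### Step 1. A determinant attached to a word

Let $L_j=L_j(w)$ be the length of the longest weakly increasing subsequence of $w$ that uses only letters $\le j$. Thus $L_1\le\dots\le L_k=\ell(w)$.

Appending a letter $a$ to $w$ leaves $L_j$ unchanged for $j<a$, and replaces it by $\max(L_j,L_a+1)$ for $j\ge a$. In other words, it adds $1$ to each of $L_a,\dots,L_b$, where $b$ is the last index with $L_b=L_a$.

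Fix positive numbers $x_1,\dots,x_k$ and define

$$
g_j(t)=t^{j-1}\Big(\frac t{x_j}\Big)^{L_j}\prod_{l>j}\Big(1-\frac t{x_l}\Big),\qquad Q_w(z)=\det\big[g_j(z_i)\big]_{i,j=1}^k .
$$

**Lemma 3.**

- (a) $Q_w(x)=\Delta(x)$.
- (b) *Every monomial $z^h$ of $Q_w(z)$ has* $\max_i h_i=\ell(w)+k-1$.
- (c) *Summing over all words of length $N$,* $\ \sum_w x^wQ_w(z)=(z_1+\dots+z_k)^N\Delta(z)$.

*Proof.* (a) We have $g_j(x_i)=0$ for $i>j$, so the matrix is triangular. The product of its diagonal entries is $\prod_j x_j^{j-1}\prod_{j<l}(1-x_j/x_l)=\Delta(x)$.

(b) Each $g_j$ has degree $L_j+k-1\le\ell(w)+k-1$, and $g_k$ is a monomial of degree exactly $\ell(w)+k-1$.

(c) For the empty word, $g_j(t)$ is $t^{j-1}$ plus a linear combination of $t^j,\dots,t^{k-1}$. Column operations therefore give $Q_\varnothing(z)=\Delta(z)$. By induction it suffices to show that

$$
\sum_{a=1}^k x_a\,Q_{wa}(z)=(z_1+\dots+z_k)\,Q_w(z).\tag{2}
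$$

Appending $a$ replaces $g_j$ by $\tilde g_j=(t/x_j)g_j$ for $a\le j\le b$. If $a<j\le b$, then $L_j=L_{j-1}$, so

$$
\tilde g_j-g_j=-x_j^{-L_j}\,t^{\,j-1+L_j}\prod_{l\ge j}\Big(1-\frac t{x_l}\Big)
$$

is a constant multiple of $\tilde g_{j-1}$. Column operations, performed for $j=b,b-1,\dots,a+1$ in that order, turn each of these $\tilde g_j$ back into $g_j$.

Hence $x_aQ_{wa}$ is the determinant $Q_w$ with $g_a(t)$ replaced by $t\,g_a(t)$. This replacement multiplies the term $\pm\prod_jg_j(z_{\sigma(j)})$ of $Q_w$ by $z_{\sigma(a)}$. Summing over $a$ gives (2). ∎

Now multiply the coefficient of each $z^h$ on both sides of (c) by $\varphi(\max_ih_i)$, and then set $z=x$. By (b), (a) and (1), we obtain for all positive $x$

$$
\Delta(x)\sum_w\varphi\big(\ell(w)+k-1\big)\,x^w=N!\sum_{|h|=n}\varphi(\max_ih_i)\,\Delta(h)\,\frac{x^h}{h!}.\tag{3}
$$

### Step 2. Evaluation at $x=p$

If there are ties, both sides of (3) vanish at $p$, so we differentiate first. Let $r$ be the number of tied pairs, and put

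$$
D=\prod_{i<j\text{ tied}}\Big(x_j\frac{\partial}{\partial x_j}-x_i\frac{\partial}{\partial x_i}\Big),\qquad\text{so that}\qquad Dx^h=V(h)\,x^h .
$$

The operator $D$ has order $r$. Since $r$ linear factors of $\Delta$ vanish at $p$, all derivatives of $\Delta$ of order less than $r$ vanish there. Leibniz's rule gives, for every $G$ that is smooth near $p$,

$$
D(\Delta G)(p)=\kappa\,G(p),\qquad\text{where }\kappa=(D\Delta)(p).\tag{4}
$$

Apply $D$ to (3) and set $x=p$. Since $\mathbb P(X=h)=n!\,p^h/h!$, the result is

$$
\kappa\;\mathbb E\,\varphi(\ell_N+k-1)=\frac{N!}{n!}\,\mathbb E\big[W\varphi(\max_iX_i)\big].
$$

Taking $\varphi=1$ shows that $\kappa=(N!/n!)\,\mathbb EW$. This proves Proposition 2. ∎

### Step 3. The central limit theorem

Put $Z^{(n)}_i=(X_i-np_i)/\sqrt{np_i}$. By the central limit theorem, $Z^{(n)}$ converges in law to a centered Gaussian vector $Z$ with covariance $\delta_{ij}-\sqrt{p_ip_j}$. This matrix is the orthogonal projection onto $H$, so $Z$ is the standard Gaussian vector in $H$.

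For a tied pair, $X_j-X_i=\sqrt{np_i}\,(Z^{(n)}_j-Z^{(n)}_i)$. Thus $W$ is a nonzero deterministic multiple of

$$
W_n=V(Z^{(n)})^2\,R_n,\qquad R_n=\prod_{i<j\text{ untied}}\frac{X_j-X_i}{n(p_j-p_i)}.
$$

For bounded continuous $f$, Proposition 2 therefore reads

$$
\mathbb E f\Big(\frac{\ell_N-Np_*}{\sqrt{Np_*}}\Big)\cdot\mathbb EW_n=\mathbb E\big[W_nf(M_n)\big],\qquad M_n=\frac{\max_iX_i-(k-1)-Np_*}{\sqrt{Np_*}}.
$$

Since $X/n\to p$ in probability, $R_n\to1$ in probability. For the same reason, with probability tending to $1$ the maximum of the $X_i$ is attained in $A_1$. As $n-N$ is constant, it follows that $M_n-\max_{i\in A_1}Z_i^{(n)}\to0$ in probability. Hence $W_nf(M_n)$ converges in law to $V(Z)^2f(\max_{i\in A_1}Z_i)$.

These variables are bounded in $L^2$. Indeed, $R_n$ is uniformly bounded because $|X_j-X_i|\le n$, and Hoeffding's inequality gives $\mathbb P(|Z_i^{(n)}|\ge u)\le2e^{-2p_iu^2}$. So their expectations converge too. Applying this both to $f$ and to the constant function $1$ gives

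$$
\mathbb E f\Big(\frac{\ell_N-Np_*}{\sqrt{Np_*}}\Big)\longrightarrow\frac{\mathbb E\big[V(Z)^2f(\max_{i\in A_1}Z_i)\big]}{\mathbb E\,V(Z)^2}.\tag{5}
$$

The denominator is positive, and we now compute it. Add to $Z$ an independent standard normal multiple of the unit vector $(\sqrt{p_i})_i$. This leaves $V(Z)$ unchanged and makes the coordinates independent standard normals.

For $d$ independent standard normals $Y_i$, write their Vandermonde determinant as $\det[\mathrm{He}_{j-1}(Y_i)]$, using the monic Hermite polynomials. These are orthogonal, with $\mathbb E\,\mathrm{He}_j(Y_1)^2=j!$. Expanding the determinant shows that its mean square is $d!\prod_{j<d}j!$. Therefore

$$
\mathbb E\,V(Z)^2=\prod_\alpha1!\,2!\cdots k_\alpha!,
$$

and the right side of (5) equals $\int f(\max_{i\in A_1}\xi_i)\,\nu(d\xi)$.

Each $Z_i$ has variance $1-p_i>0$, so the limit law has no atoms. The distribution functions thus converge at every $s$. This proves Theorem 1. ∎

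## 3. The other asymptotic results of Its, Tracy and Widom

Step 3 shows that $\mathbb EW\ne0$ for large $N$. Since $\kappa$ does not depend on $N$, it follows that

$$
|\mathbb EW|=|\kappa|\,n!/N!\ge|\kappa|>0\quad\text{for all }N.\tag{6}
$$

Permuting the $p_i$ permutes the coordinates of $X$ and changes $W$ at most by a sign. By Proposition 2, it does not change the law of $\ell_N$. The same holds for the RSK shape, by (7) below, whose proof uses no ordering. From now on we assume $p_1\ge\dots\ge p_k$.

### 3.1. The whole shape

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_k)$ be the RSK shape of the random word. Let $S:\mathbb R^k\to\mathbb R^k$ be the map that sorts the coordinates within each class into decreasing order.

**Theorem 4** ([ITW]; see also [HX, Me]). *The vector $\big((\lambda_i-Np_i)/\sqrt{Np_i}\big)_{i\le k}$ converges in law to $S(\xi)$, where $\xi$ has law $\nu$. That is, the limit has density*

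$$
(2\pi)^{-(k-1)/2}\prod_\alpha\big(1!\,2!\cdots(k_\alpha-1)!\big)^{-1}\,V(\xi)^2e^{-|\xi|^2/2}
$$

*on the part of $H$ where the coordinates decrease within each class.*

*Proof.* Put $\rho=(k-1,\dots,1,0)$, and let $h^\downarrow$ be the decreasing rearrangement of $h$. We use two textbook facts [St, §§7.11 and 7.15].

- By the RSK bijection, the sum of $x^w$ over the words of shape $\mu$ is a constant multiple of the Schur polynomial $s_\mu(x)$.
- The bialternant formula says that $\Delta(x)s_\mu(x)=\pm\det[x_i^{\mu_j+\rho_j}]$.

Consequently, every monomial $x^h$ of $\Delta(x)\sum_{\mathrm{sh}(w)=\mu}x^w$ has $h^\downarrow=\mu+\rho$. These polynomials sum over $\mu$ to $(x_1+\dots+x_k)^N\Delta(x)$. By (1), identity (3) therefore holds with $\varphi(\mathrm{sh}(w)+\rho)$ on the left and $\varphi(h^\downarrow)$ on the right, for any function $\varphi$ on $\mathbb Z^k$. Step 2 applies unchanged and gives

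$$
\mathbb E\,\varphi(\lambda+\rho)\cdot\mathbb EW=\mathbb E\big[W\varphi(X^\downarrow)\big].\tag{7}
$$

Since $X/n\to p$ in probability, we have $X^\downarrow=S(X)$ with probability tending to $1$. Hence the vector

$$
M_n'=\Big(\frac{X_i^\downarrow-\rho_i-Np_i}{\sqrt{Np_i}}\Big)_{i\le k}
$$

satisfies $M_n'-S(Z^{(n)})\to0$ in probability. The map $S$ is continuous. As in Step 3, it follows that $\mathbb E[W_nf(M_n')]\to\mathbb E[V(Z)^2f(S(Z))]$ for every bounded continuous $f$ on $\mathbb R^k$. Together with (7), this proves the theorem. ∎

### 3.2. Reduction to the top block

Suppose $k_1<k$. The differences $Z_j-Z_i$ over tied pairs outside $A_1$ are uncorrelated with $(Z_i)_{i\in A_1}$, and hence independent of it. Their contribution cancels in the ratio (5).

The vector $(Z_i)_{i\in A_1}$ has covariance $I-p_1J$, where $J$ is the all-ones matrix. This covariance has determinant $1-k_1p_1$ and inverse $I+\frac{p_1}{1-k_1p_1}J$. So the limit in Theorem 1 equals

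$$
\frac1C\int_{(-\infty,s]^{k_1}}\prod_{i<j\le k_1}(\xi_j-\xi_i)^2\,\exp\Big(-\frac12\Big[\sum_i\xi_i^2+\frac{p_1}{1-k_1p_1}\Big(\sum_i\xi_i\Big)^2\Big]\Big)\,d\xi_1\cdots d\xi_{k_1},
$$

where

$$
C=(2\pi)^{k_1/2}\,1!\,2!\cdots k_1!\,\sqrt{1-k_1p_1}.
$$

The constant in the 1999 preprint of [ITW] has an extra factor $\sqrt{k_1}$, which should be omitted. For $k_1=1$, the formula says that $(\ell_N-Np_1)/\sqrt N$ is asymptotically normal with variance $p_1(1-p_1)$.

### 3.3. Mean and variance

For distinct $p_i$, [ITW] obtains the mean formula below with error $O(N^{-1/2})$, and the variance with error $O(1)$. Its authors expected the mean formula to hold whenever $p_1>p_2$. O'Donnell and Wright [OW] showed that its main terms bound $\mathbb E\ell_N$ from above for every $N$. Proposition 2 gives the expected extension, with an exponentially small error.

**Theorem 5.** *If $p_1>p_2\ge\dots\ge p_k$, then for some $c=c(p)>0$,*

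$$
\mathbb E\,\ell_N=Np_1+\sum_{j>1}\frac{p_j}{p_1-p_j}+O(e^{-cN}),
$$

$$
\operatorname{Var}\ell_N=Np_1(1-p_1)-\sum_{j>1}\frac{p_1p_j}{(p_1-p_j)^2}+O(e^{-cN}).
$$

*Proof.* By Hoeffding's inequality, $\mathbb P(\max_iX_i\ne X_1)$ is exponentially small in $N$. Also $|W|\le n^{k^2}$. Proposition 2 and (6) therefore give, for $m=1,2$ and some $c'>0$,

$$
\mathbb E(\ell_N+k-1)^m=\frac{\mathbb E[WX_1^m]}{\mathbb EW}+O(e^{-c'N}).\tag{8}
$$

Substitute $z=(e^\theta x_1,x_2,\dots,x_k)$ in (1). The left side becomes $\Delta(x)G(x)$, where

$$
G(x)=(e^\theta x_1+x_2+\dots+x_k)^N\prod_{j>1}\frac{e^\theta x_1-x_j}{x_1-x_j}.
$$

This function is smooth near $p$ because $p_1>p_2$. Apply $D$ at $p$ and use (4). With $q_j=p_1/(p_1-p_j)$, we get

$$
\frac{\mathbb E[We^{\theta X_1}]}{\mathbb EW}=(1-p_1+p_1e^\theta)^N\prod_{j>1}(1-q_j+q_je^\theta).
$$

The first two derivatives of the logarithm at $\theta=0$ are

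$$
Np_1+\sum_{j>1}q_j\qquad\text{and}\qquad Np_1(1-p_1)+\sum_{j>1}q_j(1-q_j).
$$

By (8), these are the mean and variance of $\ell_N+k-1$, up to errors $O(Ne^{-c'N})$. Since $q_j-1=p_j/(p_1-p_j)$, both formulas follow for any positive $c<c'$. ∎
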